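\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\Cantor}{{\{0,1\}^\IN}}
\newcommand{\Baire}{{\IN^\IN}}
\newcommand{\In}{\subseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\C}{\mathsf{C}}
\newcommand{\UC}{\mathsf{UC}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leqC}{\leq_{\mathrm{W}}^*}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
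\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Range of the Uniform Low Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study for which spaces closed choice is low. The Uniform Low Basis Theorem of Brattka, de Brecht and Pauly covers effectively $\sigma$--compact computable metric spaces. We extend it to all effectively $\sigma$--compact countably based spaces, including some whose closed choice is not reducible to choice on Euclidean space. We then prove converse results, which hold relative to an oracle and need no definability assumption on the space. For a countably based Hausdorff space, closed choice is low if and only if it is limit computable, and this happens exactly if every open subspace is $\sigma$--relatively compact. For a separable metric space, and more generally for a quasi-normal one, closed choice is low if the space is $\sigma$--compact and does not even have a Borel realizer otherwise. Counterexamples show that the result on Hausdorff spaces extends neither to $T_1$--spaces nor to spaces without a countable base. Finally, we show that there is a least closed choice principle above the limit. This proves the conjecture that no represented space has closed choice Weihrauch equivalent to the limit.

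\medskip
\noindent\emph{Key words:} Computable analysis, Weihrauch reducibility, Low Basis Theorem, Borel selection.
\end{abstract}

\section{Introduction}

This paper is devoted to the following question:

\begin{quote}
In which spaces can a description of the complement of a non-empty closed set be turned into a low point of that set?
\end{quote}

The problem of finding any point of the set is called closed choice $\C_X$ of the space $X$. By the Low Basis Theorem of Jockusch and Soare \cite{JS72}, every non-empty co-c.e.\ closed subset of Cantor space has a point whose Turing jump is computable from the halting problem. Brattka, de Brecht and Pauly \cite[Theorem~8.3]{BBP12} proved a uniform version: from a description of the set one can compute a sequence that converges to the jump of one of its points. They extended this to $\C_\IR$ and, by reduction to $\C_\IR$, to all computable metric spaces that are computable unions of computably compact sets \cite[Corollary~8.12]{BBP12}. We refer to \cite{BGP21} for a survey; we are not aware of an extension of the theorem beyond $\C_\IR$ to the closed choice of further spaces.

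In the opposite direction, they derived from a theorem of Hurewicz that for Polish $X$, relative to an oracle, $\C_X$ is either reducible to $\C_\IR$ or equivalent to $\C_\Baire$ \cite[Corollary~4.10]{BBP12}. They conjectured that no represented space at all satisfies $\C_X\equivW\lim$ \cite[Conjecture~7.14]{BBP12}.

Both methods are tied to special spaces. The reduction to $\C_\IR$ uses that compact metric spaces are images of Cantor space. The Theorem of Hurewicz fails for arbitrary metric spaces, since a Bernstein set is not $\sigma$--compact and contains no copy of Baire space. We replace both methods and obtain the following results.

\begin{itemize}
\item The Uniform Low Basis Theorem holds for every effectively $\sigma$--compact countably based space, without separation axioms (Theorem~\ref{thm:low}). This goes beyond $\C_\IR$ (Example~\ref{ex:minimal}).
\item For a countably based Hausdorff space, it holds relative to some oracle if and only if every open subspace is $\sigma$--relatively compact. This is the case as soon as $\C_X$ is limit computable (Theorem~\ref{thm:hausdorff}). Neither of the two assumptions on the space can be dropped from the latter statement (Section~\ref{sec:counter}).
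\item For an arbitrary separable metric space, and more generally for a quasi-normal space, it holds relative to some oracle if and only if the space is $\sigma$--compact. Otherwise $\C_X$ has no Borel realizer (Theorem~\ref{thm:gap}).
\item For every represented space, $\lim\leqW\C_X$ already implies $\UC_\Baire\leqW\C_X$, and there is a least closed choice principle above $\lim$ (Theorem~\ref{thm:limit}). In particular, the conjecture is true.
\end{itemize}

The second and third result rest on a selection theorem for arbitrary subsets of compact metric spaces (Theorem~\ref{thm:selection}), which we derive from a theorem of Christensen and Saint Raymond.

\section{Low Computability and Countably Based Spaces}

We follow the notation of \cite{BBP12}; see also \cite{Wei00,BGP21}. All spaces are non-empty unless they occur as subsets. A represented space carries the final topology of its representation. The representation is \emph{admissible} if every continuous partial map from $\Baire$ into the space factors continuously through it \cite{Sch02}. A name of a closed set $A\In X$ is a procedure that halts on a name of $x$ exactly if $x\notin A$. Closed choice $\C_X$ maps each non-empty closed set to its points, and $\UC_X$ is its restriction to singletons.

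We have $f\leqW g$ if there are computable $K,H$ with the following property: whenever $p$ names an instance of $f$, then $K(p)$ names an instance of $g$, and $H\langle p,u\rangle$ names a solution of the former for every name $u$ of a solution of the latter. We write $f\leqC g$ if this holds relative to some oracle.

Let $J:\Baire\to\Baire$ be the Turing jump, so $J(p)(n)$ is $1$ or $0$ according to whether $p$ belongs to the $n$--th c.e.\ open set. For an oracle $z\in\Baire$ we put $J^z(p):=J\langle p,z\rangle$. By the uniform Limit Lemma (see \cite{Bra18}), a partial function $F$ is limit computable relative to $z$ if and only if a single machine computes $F(p)$ from $J^z(p)$. Such an $F$ is a pointwise limit of continuous functions, so preimages of open sets are $F_\sigma$--sets in its domain.

\begin{definition}[Lowness]
A problem is \emph{low relative to $z$} if it has a realizer $F$ such that $J^z\circ F$ is limit computable relative to $z$. If $z$ is computable, we call the problem \emph{low computable}.
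\end{definition}

For computable $z$ this is the notion of \cite{BBP12}. It is essential that the jump of the output is relativized too, since otherwise Friedberg's jump inversion would make $\lim$ low relative to the halting problem. Low problems are limit computable. We use the following results from \cite[Proposition~3.7, Corollary~4.9 and Section~8]{BBP12}, all of which relativize.

\begin{fact}\label{fact}
\begin{enumerate}
\item $\C_\IR\equivW\C_{\IN\times\Cantor}$, and every $f\leqW\C_\IR$ is low computable.
\item If $f$ is low computable and $g$ is limit computable, then $g\circ f$ is limit computable.
\item If there is a computable surjection $X\to Y$, then $\C_Y\leqW\C_X$.
\end{enumerate}
\end{fact}

We say that a set is \emph{$\Sigma^0_2$ in $p$} if it is the union of a sequence of closed sets computed from $p$. Choosing a point in a non-empty such subset of $\Cantor$ or of $\IN\times\Cantor$ reduces to $\C_{\IN\times\Cantor}$, and so it is low computable.

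By a \emph{countably based space} we mean a $T_0$--space $X$ with a numbered countable subbase. We identify a point with the set of numbers of the subbasic sets that contain it. Thus $X$ is a family of subsets of $\IN$, and the sets
\[B_e:=\{x\in X:e\In x\}\qquad\text{for finite }e\In\IN\]
form a base. A name of $x$ is an enumeration of $x$, that is, an $r\in\Baire$ with $x=\{n:n+1\in\mathrm{range}(r)\}$. This representation is admissible. Up to computable equivalence, a name $p$ of a closed set enumerates a family $E_p$ of finite sets and denotes $A_p:=X\setminus\bigcup_{e\in E_p}B_e$.

We also regard subsets of $\IN$ as points of Cantor space, whose topology is finer than the one above. For $R\In\Cantor$ we write $\overline{R}$ for the closure in Cantor space, and $\up R$ and $\down R$ for the upward and downward closure under inclusion. The last two operations preserve compactness in Cantor space. The set
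\[A_p^*:=\{y\in\Cantor:(\forall e\in E_p)\;e\not\In y\}\]
is closed in Cantor space and downward closed, and $A_p^*\cap X=A_p$.

The following weakening of $\sigma$--compactness is known from the study of the Menger game, see \cite{Clo17}.

\begin{definition}[Relative compactness]
A set $R\In X$ is \emph{relatively compact in $X$} if every open cover of $X$ has a finite subfamily that covers $R$. The space $X$ is \emph{$\sigma$--relatively compact} if it is a countable union of such sets.
\end{definition}

In a regular space relatively compact sets have compact closure, so there this is just $\sigma$--compactness. For countably based spaces it can be read off from Cantor space.

\begin{lemma}\label{lem:relative}
A countably based space $X$ is $\sigma$--relatively compact if and only if $\up X$ is $\sigma$--compact in Cantor space.
\end{lemma}
\begin{proof}
We claim that $R\In X$ is relatively compact in $X$ if and only if $\overline{R}\In\up X$. If $y\in\overline{R}\setminus\up X$, then the sets $B_{\{n\}}$ with $n\notin y$ cover $X$, and any finitely many of them miss all points of $R$ that are close enough to $y$. Conversely, let $\overline{R}\In\up X$ and let the sets $B_e$ with $e\in E$ cover $X$. Then the clopen sets $\{y:e\In y\}$ with $e\in E$ cover the compact set $\overline{R}$, and so finitely many $B_e$ cover $R$.

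Now if $X=\bigcup_mR_m$ with relatively compact $R_m$, then $\up X=\bigcup_m\up\overline{R_m}$. If $\up X=\bigcup_mZ_m$ with compact $Z_m$, then the sets $Z_m\cap X$ are relatively compact in $X$.
\end{proof}

\section{A Uniform Low Basis Theorem without Separation Axioms}

In a countably based space we can separate the task of finding a point from the task of finding a low name for it. Fix an oracle $z$ and a standard numbering $(W_i)_{i\in\IN}$ of the $z$--c.e.\ families of finite sets. For $x\In\IN$ let
\[\tp^z(x):=\{i\in\IN:(\exists e\in W_i)\;e\In x\}.\]
This set tells us which $z$--c.e.\ open sets contain $x$. The next lemma is a uniform version of the familiar construction of a generic enumeration, see \cite{CDS00,Sos00}.

\begin{lemma}[Low names]\label{lem:names}
From $z$ and the characteristic function of $\tp^z(x)$ one can uniformly compute $J^z(r)$ for some enumeration $r$ of $x$.
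\end{lemma}
\begin{proof}
Membership in $x$ can be decided from $\tp^z(x)$. Let $(D_n)_{n\in\IN}$ be uniformly $z$--c.e.\ sets of words such that $J^z(r)(n)=1$ if and only if $r$ has a prefix in $D_n$. The \emph{content} of a word is the finite set it enumerates. We construct words $\sigma_0\prefix\sigma_1\prefix\dots$ with content included in $x$, starting from the empty word.

Given $\sigma_n$, consider the extensions of $\sigma_n$ that have a prefix in $D_n$. Their contents form a family $W_i$, and we can compute $i$. If $i\in\tp^z(x)$, we search for such an extension $\tau$ with content included in $x$ and output $1$. Otherwise we put $\tau:=\sigma_n$ and output $0$. We obtain $\sigma_{n+1}$ from $\tau$ by appending $n+1$ if $n\in x$, and $0$ otherwise.

The limit $r$ of these words enumerates $x$. If the $n$--th output is $1$, then $r$ has a prefix in $D_n$. If it is $0$, then no enumeration of $x$ that extends $\sigma_n$ has such a prefix. Hence the output is $J^z(r)$.
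\end{proof}

Thus $\C_X$ is low relative to $z$ whenever we can compute $\tp^z(x)$ from $J^z(p)$ for some $x\in A_p$. This can be achieved by running the forcing argument of Jockusch and Soare in $X$ itself instead of in a space of names.

We call a countably based space $X$ \emph{effectively $\sigma$--compact} if it is a union of compact sets $X_m$ such that the relation $X_m\In\bigcup_{e\in E}B_e$ is c.e.\ in $m$ and the finite family $E$. The computable $K_\sigma$--spaces of \cite{BBP12} are of this kind, with the rational balls as subbase.

\begin{theorem}[Uniform Low Basis Theorem for countably based spaces]\label{thm:low}
If $X$ is an effectively $\sigma$--compact countably based space, then $\C_X$ is low computable. The same holds relative to every oracle.
\end{theorem}
\begin{proof}
We work relative to $z$ and are given $J^z(p)$, where $A_p\neq\emptyset$. For a closed set given by an index relative to $\langle p,z\rangle$, disjointness from $X_m$ is c.e.\ in $\langle p,z\rangle$ by compactness. Hence we can decide it.

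We first search for an $m$ with $A_p\cap X_m\neq\emptyset$. Let $O_i:=\bigcup_{e\in W_i}B_e$ and $F_0:=A_p$, and define
\[F_{i+1}:=\begin{cases}F_i\setminus O_i&\text{if $F_i\setminus O_i$ meets $X_m$,}\\ F_i&\text{otherwise.}\end{cases}\]
We can decide which case applies and compute an index for $F_{i+1}$. By compactness there is a point $x\in X_m\cap\bigcap_iF_i\In A_p$. In the first case $x\notin O_i$. In the second case $x\in X_m\cap F_i\In O_i$. So we have computed $\tp^z(x)$, and Lemma~\ref{lem:names} applies.
\end{proof}

In particular, closed choice of any $\sigma$--compact countably based space is low relative to all sufficiently strong oracles. The theorem cannot be obtained by reduction to $\C_\IR$, as an example from topological dynamics shows.

\begin{example}[Minimal subsystems]\label{ex:minimal}
Let $T$ be the columnwise shift on $\Omega:=(\Cantor)^\IN$ and let $(I_n)_{n\in\IN}$ be an effective list of the clopen subsets of $\Omega$. Let $\Min$ be the set of minimal non-empty closed sets $M\In\Omega$ with $T(M)\In M$, where $M$ is identified with $\{n:M\cap I_n\neq\emptyset\}$. This is a countably based $T_1$--space.

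Every non-empty closed invariant set contains a minimal one. Hence the subbasic sets with numbers in $S\In\IN$ cover $\Min$ if and only if $\bigcap_kT^{-k}(\Omega\setminus\bigcup_{n\in S}I_n)=\emptyset$. So $\Min$ is compact by Alexander's Subbase Lemma, and by distributivity its finite basic covers are c.e. Thus $\C_\Min$ is low computable.

Day \cite[Section~5]{Day} constructed a non-empty co-c.e.\ closed invariant set $C\In\Omega$ and a PA degree that computes no almost periodic point of $C$. The set $\{M\in\Min:M\In C\}$ is non-empty and co-c.e.\ closed. Any name of one of its members $M$ computes a point of $M$, and this point is almost periodic. On the other hand, every PA degree computes a solution of every computable instance of $\C_\IR$. Hence $\C_\Min\not\leqW\C_\IR$.
\end{example}

\section{Analytic Selection and $\sigma$--Compactness}

We now turn to necessary conditions. For a compact metric space $M$, let $\KK(M)$ be the space of its non-empty compact subsets with the Vietoris topology. We need the following classical result \cite{Chr74,SR73}; see also \cite{KLW87}.

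\begin{theorem}[Christensen, Saint Raymond]\label{thm:christensen}
Let $M$ be a compact metric space and $G\In M$. If $\{L\in\KK(M):L\In G\}$ is analytic, then $G$ is a $G_\delta$--set.
\end{theorem}

We also use a standard device from proofs of the Theorem of Hurewicz. Suppose that a family of \emph{small} subsets of a separable metric space is closed under subsets and countable unions. A \emph{kernel} is a non-empty closed set that has no non-empty small relatively open subset. Every closed set that is not small contains a kernel, namely what remains after removing all its small relatively open subsets.

\begin{lemma}[Unions of $G_\delta$--sets]\label{lem:unions}
Let $\GG$ be a family of $G_\delta$--subsets of a compact metric space $M$ that is closed under countable unions. Then $\bigcup\GG$ is a $G_\delta$--set.
\end{lemma}
\begin{proof}
Let $N:=M\setminus\bigcup\GG$, and call $E\In M$ small if $E\cap N$ is covered by countably many compact subsets of $N$. Assume that $N$ is not $\sigma$--compact. Then $M$ is not small, so there is a kernel. We make two observations.
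\begin{enumerate}
\item[(a)] Every kernel meets some member of $\GG$, because closed subsets of $N$ are small.
\item[(b)] If an open set $V$ meets a kernel $P$ and $G\in\GG$, then $(P\cap V)\setminus G$ contains a kernel. Indeed, this set is $\sigma$--compact and has the same intersection with $N$ as $P\cap V$. So one of its compact pieces is not small.
\end{enumerate}
Fix a countable base of $M$. We define non-empty countable families $\PP_n$ of kernels and sets $G_n\in\GG$. Let $\PP_0$ consist of one kernel $P_0$. By (a) and closure under countable unions, there is a $G_n\in\GG$ that meets every member of $\PP_n$. Using (b), we put into $\PP_{n+1}$ one kernel inside $(P\cap V)\setminus G_n$ for each $P\in\PP_n$ and each basic open $V$ that meets $P$.

Since $\bigcup_nG_n\in\GG$, there are open sets $O_n$ with $\bigcup_nG_n=\bigcap_nO_n$. Any $P_n\in\PP_n$ meets $G_n\In O_n$, so there is a $P_{n+1}\in\PP_{n+1}$ with $P_{n+1}\In(P_n\cap O_n)\setminus G_n$. Starting from $P_0$ we obtain a decreasing sequence of non-empty compact sets. A point in its intersection belongs to every $O_n$ and to no $G_n$, which is a contradiction.
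\end{proof}

In the following theorem nothing is assumed about the complexity of the set $N$.

\begin{theorem}[Selection]\label{thm:selection}
Let $M$ be a compact metric space and $N\In M$. Let $S:\KK(M)\mto M$ have an analytic graph and satisfy, for all $L\in\KK(M)$,
\begin{enumerate}
\item $\emptyset\neq S(L)\In L$,
\item $S(L)\In N$ whenever $L\cap N\neq\emptyset$.
\end{enumerate}
Then $N$ is $\sigma$--compact.
\end{theorem}
\begin{proof}
Call $G\In M$ \emph{saturated} if $S(L)\cap G\neq\emptyset$ implies $L\In G$. By (2), the set $Y:=M\setminus N$ is saturated. Let $\GG$ be the family of analytic saturated subsets of $Y$. It is closed under countable unions.

Every $y\in Y$ belongs to a member of $\GG$. To see this, put $G_0:=\{y\}$ and
\[G_{n+1}:=G_n\cup\bigcup\{L\in\KK(M):S(L)\cap G_n\neq\emptyset\}.\]
By induction these sets are analytic and contained in $Y$, and their union is saturated.

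For $G\in\GG$, condition (1) and saturation yield
\[\{L\in\KK(M):L\In G\}=\{L\in\KK(M):S(L)\cap G\neq\emptyset\}.\]
The right-hand side is analytic, so $G$ is a $G_\delta$--set by Theorem~\ref{thm:christensen}. By Lemma~\ref{lem:unions}, $Y=\bigcup\GG$ is a $G_\delta$--set as well.
\end{proof}

We call $g:\Baire\mto\Baire$ \emph{total analytic} if its graph is analytic and $g(p)\neq\emptyset$ for all $p$. All total Borel functions, such as $J$, are of this kind. So is the two-sided version of arithmetical transfinite recursion, extended trivially to all inputs, which lies above $\UC_\Baire$ \cite{Goh,KMP20}.

\begin{corollary}\label{cor:necessary}
Let $X$ be a countably based space. If $\C_X\leqC g$ for a total analytic $g$, then $X$ is $\sigma$--relatively compact.
\end{corollary}
\begin{proof}
Let $K,H$ witness the reduction. We take them to be the partial functions computed by two oracle machines, so their graphs are Borel. For $L\in\KK(\Cantor)$, let $p_L$ list all finite sets that are not included in any member of $L$, in a fixed order and with dummy entries for the other finite sets. Then $L\mapsto p_L$ is continuous, and $A^*_{p_L}=\down L$ by compactness. So $p_L$ names $X\cap\down L$, which is non-empty exactly if $L$ meets $N:=\up X$.

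Let $S(L)$ consist of all $y\in L$ for which $K(p_L)$ is undefined, or for which there is a $u\in g(K(p_L))$ satisfying one of the following conditions:
\begin{itemize}
\item $H\langle p_L,u\rangle$ is undefined or enumerates a set outside $\down L$,
\item $H\langle p_L,u\rangle$ enumerates a subset of $y$.
\end{itemize}
The graph of $S$ is analytic, and $S(L)\neq\emptyset$ because $g$ is total. If $L$ meets $N$, then $K(p_L)$ is defined and each $H\langle p_L,u\rangle$ with $u\in g(K(p_L))$ enumerates a point of $X\cap\down L$. Then only the second condition can apply, and so $S(L)\In N$. By Theorem~\ref{thm:selection} the set $N$ is $\sigma$--compact, and the claim follows from Lemma~\ref{lem:relative}.
\end{proof}

\section{Spaces with Low Closed Choice}

For Hausdorff spaces the necessary condition becomes sufficient once it is imposed on all open subspaces.

\begin{theorem}[Hausdorff spaces]\label{thm:hausdorff}
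Let $X$ be a countably based Hausdorff space. Then the following are equivalent:
\begin{enumerate}
\item $\C_X$ is low relative to all sufficiently strong oracles,
\item $\C_X$ is low relative to some oracle,
\item $\C_X$ is limit computable relative to some oracle,
\item every open subspace of $X$ is $\sigma$--relatively compact.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z:=\overline{X}\cap\up X$. Each $y\in Z$ includes exactly one point of $X$, which we call $\pi(y)$. Indeed, two such points would have disjoint neighborhoods $B_e$ and $B_{e'}$ with $e\cup e'\In y$. But $y\in\overline{X}$ implies that some point of $X$ includes $e\cup e'$. Note that $X\In Z$ and that $\pi$ is the identity on $X$.

It is clear that (1) implies (2) and that (2) implies (3). Assume (3), and let $F$ be a realizer that is limit computable relative to some oracle. Then $\C_X\leqC J$, so $Z$ is $\sigma$--compact in Cantor space by Corollary~\ref{cor:necessary} and Lemma~\ref{lem:relative}. For $y\in Z$, let $p_y$ list the sets $\{n\}$ with $n\notin y$. This is a name of $\{\pi(y)\}$ that depends continuously on $y$.

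Let $U\In X$ be open. We have $\pi(y)\in U$ if and only if $F(p_y)$ enumerates all elements of some $e$ with $B_e\In U$, which is an open condition on $F(p_y)$. Hence $\pi^{-1}(U)$ is an $F_\sigma$--set in $Z$, and so it is $\sigma$--compact in Cantor space. From $U\In\pi^{-1}(U)\In\up U$ we obtain $\up U=\up\pi^{-1}(U)$. Lemma~\ref{lem:relative}, applied to $U$, yields (4).

Now assume (4). By Lemma~\ref{lem:relative} there are closed sets $Z_{e,m}\In\Cantor$ with $\up B_e=\bigcup_mZ_{e,m}$ for all finite $e$. In particular $\up X=\bigcup_mZ_{\emptyset,m}$. Let $z$ be any oracle relative to which $\overline{X}$ and the sets $Z_{e,m}$ are uniformly co-c.e.\ closed.

Let $A_p\neq\emptyset$. The set $A_p^*\cap Z$ is non-empty and $\Sigma^0_2$ in $\langle p,z\rangle$. By Fact~\ref{fact}(1) we can compute $J^z(y)$ from $J^z(p)$ for some $y\in A_p^*\cap Z$. Then $x:=\pi(y)$ belongs to $A_p$, since $A_p^*$ is downward closed. As $x$ is the only point of $X$ included in $y$, we obtain
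\begin{align*}
i\in\tp^z(x)&\iff(\exists m)(\exists e\in W_i)\;y\in Z_{e,m},\\
i\notin\tp^z(x)&\iff(\exists m)(\exists v\in Z_{\emptyset,m})\;\bigl(v\In y\text{ and }(\forall e\in W_i)\;e\not\In v\bigr).
\end{align*}
In the second line one takes $v=x$ for the direction from left to right. For the other direction one observes that $v$ includes a point of $X$, which must be $x$.

The quantifier over $v$ ranges over an effectively compact set. So both right-hand sides are $\Sigma^0_2$--statements relative to $\langle y,z\rangle$, uniformly in $i$. Searching for witnesses of both in parallel, we compute $\tp^z(x)$ from $J^z(y)$. Now Lemma~\ref{lem:names} gives (1).
\end{proof}

The proof shows that $\C_X$ is low computable without any oracle if $\overline{X}$ and the sets $Z_{e,m}$ are uniformly co-c.e.\ closed. In general the oracle is needed, as the one-point subspace of Cantor space given by the halting problem shows.

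Condition (4) is strictly weaker than $\sigma$--compactness, so Theorem~\ref{thm:hausdorff} yields low choice principles that are not covered by Theorem~\ref{thm:low}.

\begin{example}\label{ex:thin}
Let $X$ be the real line with the sets $S_q:=\{q+2^{-j}:j\in\IN\}$ for $q\in\IQ$ added as closed sets. Every interval contains an infinite closed discrete subset of $X$. So compact subsets of $X$ are nowhere dense in $\IR$, and $X$ is not $\sigma$--compact.

A basic open set $U$ is an interval with finitely many $S_q$ removed. Its irrational points are covered by countably many compact intervals $I\In U$. Each $I\setminus\IQ$ is relatively compact in $U$, because basic open sets differ from intervals only in rational points. Since $\IQ$ is countable and every open set is a countable union of basic ones, $X$ satisfies (4).
\end{example}

In condition (3), limit computability cannot be relaxed to Borel measurability.

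\begin{example}\label{ex:borel}
Let $X$ be the real line with $\IQ$ added as a closed set. The irrationals form an open subspace, which is metrizable and not $\sigma$--compact. So $\C_X$ is not limit computable relative to any oracle.

Nevertheless $\C_X$ has a Borel realizer. A name of $A$ lists sets of the form $V$ or $V\setminus\IQ$, where $V$ is an interval. If $A$ contains a rational number, we choose the first one in a fixed enumeration. Otherwise $A$ is the complement of the union of all the intervals $V$ that occur, and we apply a Borel realizer of $\C_\IR$.
\end{example}

Both phenomena disappear in regular spaces, and here we do not need a countable base. Following Schr\"oder \cite{Sch09}, we call an admissibly represented $T_0$--space $X$ \emph{quasi-normal} if its convergence is determined by real functions: $x_n\to x$ holds whenever $f(x_n)\to f(x)$ for all continuous $f:X\to[0,1]$. This class contains all separable metric spaces, all regular admissibly represented $T_0$--spaces and the spaces of Kleene--Kreisel functionals.

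\begin{theorem}[Gap Theorem]\label{thm:gap}
Let $X$ be a quasi-normal space, for instance any separable metric space. Then the following are equivalent:
\begin{enumerate}
\item $X$ is $\sigma$--compact,
\item $\C_X\leqC\C_\IR$,
\item $\C_X$ is low relative to some oracle,
\item $\C_X$ has a Borel realizer,
\item $\C_X\leqC g$ for some total analytic $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Continuous functions to $[0,1]$ separate the points of $X$. The space $X\times X$ is a continuous image of a subspace of $\Baire\times\Baire$ and hence hereditarily Lindel\"of, so countably many functions suffice. Thus there is a continuous injection $\varphi:X\to[0,1]^\IN$. In particular, compact subsets of $X$ are metrizable.

If (1) holds, there is therefore a continuous surjection $\IN\times\Cantor\to X$. It has a continuous realizer by admissibility, and (2) follows from Fact~\ref{fact}. By the same fact (2) implies (3). It is clear that (3) implies (4) and that (4) implies (5).

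Assume (5). For every continuous $\psi:X\to[0,1]^\IN$ we have $\C_{\psi(X)}\leqC\C_X$ by Fact~\ref{fact}(3). Hence the metric space $\psi(X)$ is $\sigma$--compact by Corollary~\ref{cor:necessary}. This applies to $\varphi$ in particular, and for metric $X$ it already proves (1), since then $\varphi$ can be chosen as an embedding.

In general, call $E\In\varphi(X)$ small if $\varphi^{-1}(E)$ is covered by countably many compact subsets of $X$. If (1) fails, then some compact subset of $\varphi(X)$ is not small and contains a kernel $P$. Let $V$ range over the members of a countable base of $[0,1]^\IN$ that meet $P$. The set $P\cap V$ is $\sigma$--compact and not small, so $\varphi^{-1}$ is not continuous on it. By quasi-normality there is a continuous $f_V:X\to[0,1]$ such that $f_V\circ\varphi^{-1}$ is not continuous on $P\cap V$.

Let $\psi$ combine $\varphi$ with all the functions $f_V$. Then $\psi(X)$ is $\sigma$--compact, and the projection $\psi(X)\to\varphi(X)$ is a continuous bijection. By the Baire Category Theorem in $P$, the projection of some compact $L\In\psi(X)$ includes some $P\cap V$. On $L$ the projection is a homeomorphism onto its image. So $f_V\circ\varphi^{-1}$ is continuous on $P\cap V$, which is a contradiction.
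\end{proof}

\section{Limit Computable Choice that is not Low}\label{sec:counter}

In view of Theorems~\ref{thm:hausdorff} and~\ref{thm:gap} one might expect that limit computable closed choice is always low relative to some oracle. We show that this fails as soon as either assumption of Theorem~\ref{thm:hausdorff} is weakened. In both examples we obtain limit computability from Fact~\ref{fact}(2): we choose a point in a $\Sigma^0_2$--set and then apply a limit computable map to it.

\begin{proposition}\label{prop:T1}
There is a countably based $T_1$--space $X$ such that $\C_X$ is limit computable, but not low relative to any oracle.
\end{proposition}
\begin{proof}
We identify $\IN$ with $\IN\times\{0,1\}^*$ and write $t':=J(t)$. For $t,s\in\Cantor$ and a possibly empty list $\vec\sigma=(\sigma_0,\dots,\sigma_{m-1})$ of non-empty binary words, put $k_0:=1$ and $k_{i+1}:=k_i+|\sigma_i|$. Let $y(t,\vec\sigma,s)$ be the set of all pairs $(k,\tau)$ such that
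\[\tau\prefix t\text{ if }k=0,\qquad\tau\prefix\sigma_i\text{ if $k=k_i$ with $i<m$},\qquad\tau\prefix s\text{ if }k=k_m.\]
There is no restriction on the other levels $k$. An \emph{exit} of $t'$ is a word that is not a prefix of $t'$, although all its proper prefixes are. We define
\[X:=\{y(t,\vec\sigma,t'):t\in\Cantor\text{ and all $\sigma_i$ are exits of $t'$}\}.\]

Points with different $t$ are incomparable on level $0$. For points with the same $t$, let $i$ be the first position at which their lists differ or one of them ends. On level $k_i$ they consist of the prefixes of two different exits of $t'$, or of an exit and of $t'$ itself. So they are incomparable too, and $X$ is a $T_1$--space.

Let $A_p\neq\emptyset$. The set of all $(t,\vec\sigma,s)$ such that the $\sigma_i$ are exits of $t'$ and $y(t,\vec\sigma,s)\in A_p^*$ is non-empty and $\Sigma^0_2$ in $p$. Choose such a triple. If $s=t'$, let $x:=y(t,\vec\sigma,t')$. Otherwise some prefix $\sigma$ of $s$ is an exit of $t'$, and we let $x:=y(t,(\vec\sigma,\sigma),t')$. In both cases $x\in X$ and $x\In y(t,\vec\sigma,s)$, so $x\in A_p$.

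We can enumerate $x$ from the triple and $t'$ as follows. For each $n$ such that $s$ and $t'$ agree on their first $n$ bits, we list all $(k,\tau)\in y(t,\vec\sigma,s)$ with $k\leq k_m+n$ and $|\tau|\leq n$. These pairs belong to $x$ in both cases, because in the second case $|\sigma|>n$. If a disagreement appears, we know $\sigma$ and list all of $x$. Hence $\C_X$ is limit computable.

Finally, given $z$, let $t\in\Cantor$ be Turing equivalent to $z$. The points of $X$ with this $t$ form a non-empty closed set with a $z$--computable name. Every name $r$ of such a point computes $t'$. So $J^z(r)$ computes the double jump of $z$, and $\C_X$ is not low relative to $z$.
\end{proof}

\begin{proposition}\label{prop:qcb}
There is an admissibly represented Hausdorff space $X$ such that $\C_X$ is limit computable, but not low relative to any oracle.
\end{proposition}
\begin{proof}
For $i\in\{0,1\}$ let $Q_i\In\Cantor$ be the set of sequences that are eventually equal to $i$. Let $X$ be the set $\Cantor$, where $U$ is open if $U\setminus Q_i$ is relatively open in $\Cantor\setminus Q_i$ for both $i$. This topology refines that of Cantor space, so it is Hausdorff. A name of $t$ consists of $t$ and an enumeration of a set $E\In\{0,1\}$. We require $E=\{1-i\}$ if $t\in Q_i$, and $E$ is arbitrary for all other $t$.

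This representation is continuous. Indeed, an open $U\ni t$ includes a Cantor neighborhood of $t$ if $t\notin Q_0\cup Q_1$, and it includes such a neighborhood minus $Q_{1-i}$ if $t\in Q_i$. The choice $E=\{i\}$ gives a continuous section on $\Cantor\setminus Q_i$, so the topology is the final one.

To prove admissibility, let $\varphi:\In\Baire\to X$ be continuous. On input $p$ we output $\varphi(p)$, and we enumerate $i$ if $p$ is not in the closure of $\varphi^{-1}(Q_i)$. This is a continuous operation, and it never enumerates $i$ when $\varphi(p)\in Q_i$. A sequence in $Q_i$ that converges in Cantor space to a point of $Q_{1-i}$ forms a closed subset of $X$. By continuity of $\varphi$, we therefore do enumerate $i$ when $\varphi(p)\in Q_{1-i}$.

Given a name of a non-empty closed $A\In X$, we run it on all inputs $t$ with $E=\{i\}$. This yields closed subsets $A_i$ of Cantor space with $A_i\setminus Q_i=A\setminus Q_i$. Hence
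\[A=(A_0\cap A_1)\cup(A_0\cap Q_1)\cup(A_1\cap Q_0)\]
is $\Sigma^0_2$ in the given name, and we can choose $t\in A$. Membership in $Q_i$ is c.e.\ in $J(t)$, so $J(t)$ computes a name of $t$ in $X$. Thus $\C_X$ is limit computable.

Suppose that a realizer $F$ witnesses lowness relative to $z$. From $t\in\Cantor$ we can compute a name $p_t$ of $\{t\}$. A fixed bit of $J^z(F(p_t))$ tells whether $F(p_t)$ enumerates $0$ into $E$. This bit is a function of $t$ of Baire class one that is $1$ on $Q_1$ and $0$ on $Q_0$. Since both sets are dense, it has no point of continuity, which is impossible.
\end{proof}

\section{Closed Choice above the Limit}

Although limit computable choice need not be low, it can never have the full strength of the limit. This holds for arbitrary represented spaces and without oracles.

Let $\Maj$ be the following problem: given a non-empty closed $A\In\Baire$, find a $b\in\Baire$ such that $a\leq b$ pointwise for some $a\in A$. Let $\ID$ be the countably based space with underlying set $\Baire$ and subbasic sets $\{b:b(i)\leq n\}$ for $i,n\in\IN$.

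\begin{lemma}\label{lem:maj}
$\lim\leqW\UC_\Baire\leqW\Maj\equivW\C_\ID$.
\end{lemma}
\begin{proof}
The first reduction is noted in \cite[Section~6]{BBP12}. For the second, a bound $b$ on the only point of $A$ turns $A$ into a singleton in the effectively compact set $\{a:a\leq b\}$, and then the point can be computed.

The identity $\Baire\to\ID$ is computable and closed subsets of $\ID$ are upward closed. This gives $\C_\ID\leqW\Maj$. Conversely, let $A\In\Baire$ be closed and let $A^+$ be the set of all $b$ above some point of $A$. By compactness, $b\notin A^+$ is witnessed by finitely many upper bounds on values of $b$ together with a finite part of the name of $A$. So we can compute $A^+$ as a closed subset of $\ID$. From a $\ID$--name of $b\in A^+$ we read off one upper bound for each $b(i)$, and this solves $\Maj$.
\end{proof}

The idea of the next proof is that a reduction of a single-valued function to $\C_X$ cannot depend on the name of the chosen point. Therefore closed conditions on the value of the function define closed subsets of $X$.

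\begin{theorem}[Least choice above the limit]\label{thm:limit}
Let $(X,\delta)$ be a represented space. Then the following are equivalent:
\begin{enumerate}
\item $\lim\leqW\C_X$,
\item $\UC_\Baire\leqW\C_X$,
\item $\C_\ID\leqW\C_X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:maj} it suffices to show that (1) implies $\Maj\leqW\C_X$. Define $h:\Cantor\to\Baire$ by $h(q)(n):=a_n+1$ if $q$ has a prefix $0^{a_0}1\dots0^{a_n}1$, and $h(q)(n):=0$ if $q$ has at most $n$ ones. This function is total and limit computable, so there are computable $K,H$ that reduce it to $\C_X$. For every $q\in\Cantor$, the sequence $K(q)$ names a non-empty closed set $X_q\In X$, and
\begin{equation}\label{eq:value}
H\langle q,r\rangle=h(q)\qquad\text{whenever }\delta(r)\in X_q.
\end{equation}

Let a non-empty closed $A\In\Baire$ be given and let $A':=\{a+1:a\in A\}$, where $1$ is added pointwise. For $q\in\Cantor$ and $r\in\mathrm{dom}(\delta)$ we run the following test. It halts as soon as it finds $\delta(r)\notin X_q$, or finds that the machine for $H$ on input $\langle q,r\rangle$ has written a word whose cylinder is listed in the complement of $A'$. By (\ref{eq:value}), the test runs forever if and only if $\delta(r)\in X_q$ and $h(q)\in A'$. Put
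\[E:=\bigcup\{X_q:q\in\Cantor\text{ and }h(q)\in A'\}.\]
Then $\delta(r)\notin E$ if and only if the test halts for all $q$. By compactness of Cantor space this is semi-decidable in $r$. So $E$ is closed, and we can compute a name of it from the name of $A$. It is non-empty because $A'$ is included in the range of $h$.

We apply $\C_X$ to $E$ and obtain a name $r$ of a point of $E$. Fix $n\in\IN$. For every $q$, the test halts or, by (\ref{eq:value}), the machine for $H$ writes its $n$--th output symbol. By compactness we can find a number of steps within which one of these events occurs for all $q$. Let $b(n)$ be the largest $n$--th output symbol written within this time for any $q$.

There is a $q$ with $\delta(r)\in X_q$ and $h(q)\in A'$. For this $q$ the test never halts, and so $h(q)(n)\leq b(n)$ for all $n$. Thus $b$ bounds the point $h(q)-1$ of $A$.
\end{proof}

The bound $\C_\ID$ is best possible, since it is itself a closed choice principle above $\lim$. The conjecture of Brattka, de Brecht and Pauly now follows.

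\begin{corollary}\label{cor:conjecture}
There is no represented space $X$ with $\lim\leqW\C_X\leqW\UC_\Baire$. In particular, no closed choice principle is Weihrauch equivalent to $\lim$. Both statements also hold relative to every oracle.
\end{corollary}
\begin{proof}
Otherwise $\Maj\leqW\UC_\Baire$ by Theorem~\ref{thm:limit}. By classical results of Kleene (see \cite{Sac90}), every co-c.e.\ closed singleton in Baire space is hyperarithmetical, while some non-empty co-c.e.\ closed $A\In\Baire$ has no hyperarithmetical point. The jump of any solution of $\Maj$ for $A$ computes a point of $A$. So no such solution is hyperarithmetical, which is a contradiction. All arguments relativize.
\end{proof}

\section{Conclusions}

The table collects our results on the range of the Uniform Low Basis Theorem. All entries are understood relative to some oracle. The last two columns state whether limit computability of $\C_X$, or the existence of a Borel realizer, is enough to make $\C_X$ low.

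\begin{center}
\small
\begin{tabular}{llcc}
\textbf{Spaces} & \textbf{$\C_X$ is low} & \textbf{Limit} & \textbf{Borel}\\\hline
quasi-normal & iff $X$ is $\sigma$--compact & yes & yes\\
countably based Hausdorff & iff open subspaces are $\sigma$--relatively compact & yes & no\\
countably based & if $X$ is $\sigma$--compact, & no & no\\
 & only if $X$ is $\sigma$--relatively compact & & \\
admissible Hausdorff & no characterization obtained & no & no
\end{tabular}
\end{center}

In the first two rows the range of the theorem is determined exactly. For the last two rows we do not have a topological characterization. Propositions~\ref{prop:T1} and~\ref{prop:qcb} show that any such characterization has to distinguish lowness from limit computability.

\end{document}
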